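\documentclass[11pt,leqno]{article}
\usepackage{amsmath, amsthm, amssymb, mathrsfs, times, bm, enumitem}
\usepackage[letterpaper,top=1in, bottom=1in, left=1.05in, right=1.05in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\isomto}{{\stackrel{\sim}{\;\longrightarrow\;}}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\aone}{{\mathbb A}^1}
\newcommand{\CH}{{\widetilde{CH}}}
\newcommand{\KMW}{{\mathbf K}^{MW}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\EO}{\mathit{EO}}
\newcommand{\Laone}{{\mathrm L}_{\aone}}
\newcommand{\p}{\mathfrak p}
\newcommand{\m}{\mathfrak m}
\newcommand{\Y}{\mathscr Y}
\setlist[enumerate]{noitemsep,topsep=1pt}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}
\theoremstyle{definition}
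\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{remintro}[thmintro]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{{\bf Euler class groups, cohomotopy and elementary orbits}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Asok and Fasel comparing the Euler class groups of a smooth affine scheme with its motivic cohomotopy and Chow--Witt groups. Earlier proofs depend on the solution of Nori's problem on lifting generators of ideals in polynomial rings. We show instead that the Euler class of a point of the quadric $Q_{2n}$ is unchanged by elementary orthogonal transformations, which comes down to the Chinese remainder theorem. The argument works over every field.
\end{abstract}

\begin{footnotesize}
\tableofcontents
\end{footnotesize}

\section*{Introduction}
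Let $X = \Spec R$ be a smooth affine scheme of dimension $d$ over a field $k$. Two groups were designed to hold the Euler class of an oriented vector bundle of rank $d$ on $X$. The first is the Euler class group $\E^d(X)$ of Nori and Bhatwadekar--Sridharan \cite{BS98,BS02}, which is presented in terms of ideals of $R$. The second is the Chow--Witt group $\CH^d(X)$ of Barge--Morel \cite{BM}, which is a sheaf cohomology group.

Asok and Fasel \cite[Theorem 1]{AF} proved that the two groups agree. They compared each of them with a set of $\aone$-homotopy classes of maps from $X$ to the affine quadric
\[
Q_{2n}: \quad x_1y_1 + \cdots + x_ny_n = z(1-z),
\]
which is a motivic sphere. The purpose of this paper is to give a simpler proof of their theorem, in the following form.

\begin{thmintro}[See Theorems~\ref{thm:group} and \ref{thm:injective} and Proposition~\ref{prop:segre}]
\label{thmintro:main}
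Let $k$ be a field, $n \geq 2$ an integer, and $X$ a smooth affine $k$-scheme of dimension $d \leq 2n-2$.
\begin{enumerate}
\item The set $[X,Q_{2n}]_{\aone}$ is an abelian group, functorially in $X$.
\item There is a functorial Hurewicz homomorphism $[X,Q_{2n}]_{\aone} \to \CH^n(X)$. It is bijective when $d \leq n$.
\item The Segre class defines a functorial surjective homomorphism $s: \E^n(X) \to [X,Q_{2n}]_{\aone}$.
\item The homomorphism $s$ is an isomorphism.
\end{enumerate}
Consequently, for $X$ of dimension $d \geq 2$ there is a functorial isomorphism $\E^d(X) \isomto \CH^d(X)$.
\end{thmintro}

\begin{remintro}
In \cite{AF} the characteristic of $k$ is different from $2$, and in Point (4) the field is infinite. Asok removed the first restriction in \cite{Asok}. Whether the second can be removed is left open in \cite[\S 3.1]{AF}; our proof does not need it. Our proof also treats all $d \leq 2n-2$ at once, whereas the homotopy invariance result \cite[Theorem A.1.4]{AF} used there is stated for $d=n=2$ and for $3 \leq d \leq 2n-3$.
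\end{remintro}

The difficult part of the theorem is Point (4). The proofs known to us \cite{AF,MM,DTZ} all deduce it from the solution of Nori's homotopy problem by Bhatwadekar--Sridharan \cite[Theorem 3.8]{BS98}, or from its refinements such as \cite[Theorem 4.13]{BK}. These theorems lift generators of $I/I^2T$ to generators of an ideal $I \subset R[T]$. We never lift generators, and we use no theorem about Euler class groups. What replaces them is the following observation (Lemma~\ref{lem:key}). Suppose that three rows $a,a',b \in R^n$ satisfy
\[
a \cdot b = a' \cdot b = fu, \qquad \text{with $f$ and $u$ comaximal}.
\]
The zero scheme of $a$ is then the disjoint union of a part in $f=0$ and a part in $u=0$, and likewise for $a'$. Some row on the line through $a$ and $a'$ is congruent to $a'$ modulo $f^2$ and to $a$ modulo $u^2$. The parts of $a$ and $a'$ in $f=0$ are therefore residual to the same subscheme, so they have the same class in $\E^n(X)$.

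\subsubsection*{Overview}
Section~\ref{s:cohomotopy} states the facts from $\aone$-homotopy theory that we need and deduces Points (1) and (2). Outside characteristic $2$, all these facts are also inputs to \cite{AF}.

Section~\ref{s:naive} concerns naive homotopies. We prove by excision that disjoint union corresponds to addition in $[X,Q_{2n}]_{\aone}$. This one paragraph replaces the affine model of $Q_{2n} \vee Q_{2n}$ and the explicit fold map of \cite[\S 2.2]{AF}. We then show that homotopic points of $Q_{2n}(R)$ differ by an elementary orthogonal transformation. This is known in characteristic not $2$, but we give a full proof from Lindel's lemma on regular local rings and the Chevalley relations.

Section~\ref{s:euler} contains the new argument. After constructing $s$, we use the observation above to define a function $e: Q_{2n}(R) \to \E^n(R)$, and we check its invariance on three types of elementary transformations. Injectivity of $s$ follows.

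\subsubsection*{Note on related work}
The statement of Theorem~\ref{thmintro:main}, the approach to Points (1) and (2) through Borsuk's cohomotopy groups, the proof of surjectivity, and the plan of inverting $s$ by a function on $Q_{2n}(R)$ are all from \cite{AF}. Mandal and Mishra \cite{MM} constructed the group law on naive homotopy classes algebraically, and proved injectivity for $d \leq 2n-3$ over infinite perfect fields of characteristic not $2$.

The dictionary between ideals and points of $Q_{2n}$ goes back to Mohan Kumar \cite{MK} and Nori, and its homotopical form is due to Fasel \cite[\S 2]{Fasel}. The idea of testing homotopy invariance on elementary orthogonal transformations is also from \cite{Fasel}. The property tested there was liftability of generators, and that step was retracted in the erratum; we test only the class in $\E^n(R)$. For Theorem~\ref{thm:orbits} in characteristic not $2$, see \cite{Fasel,MM} and \cite[\S 2]{DTZ}, which rely on Stavrova's theorem \cite{Stavrova}. Our proof of it is the standard method of Quillen, Suslin, Roitman and Lindel (see \cite{Lam}), as adapted to elementary groups in \cite{SK,Vorst}.

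The closest precedents for Section~\ref{ss:inverse} are the papers of van der Kallen \cite{vdK} and Das--Zinna \cite{DZ}. They attach Euler classes to elementary orbits of unimodular rows, using an orientation twisted by a unit as in Definition~\ref{defn:theta}.

\subsubsection*{Notation/Preliminaries}
Rings are commutative and Noetherian. We fix $n \geq 2$ and write $Q = Q_{2n}$. For $a,b \in A^n$ we put $a \cdot b = \sum a_ib_i$, so that $Q(A)$ consists of the triples $v=(a,b,z)$ with $a \cdot b = z(1-z)$. The base point is $\ast = (0,0,1)$. A {\em naive homotopy} is an element of $Q(A[T])$; it joins its values at $T=0$ and $T=1$. Angle brackets denote ideals, $V(-)$ and $D(-)$ denote closed and principal open subsets, and the unit ideal has infinite height.

A {\em space} is a simplicial presheaf on smooth $k$-schemes. We write $[-,-]_s$ and $[-,-]_{\aone}$ for maps in the Nisnevich local homotopy category and in the $\aone$-homotopy category \cite{MV}, and $\Laone$ for $\aone$-localization. Loop spaces are derived in the Nisnevich local sense. References to numbered statements of \cite{AF} follow the arXiv version.

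\section{Cohomotopy groups}
\label{s:cohomotopy}
In this section we list the homotopical results that we quote, and we prove the first two points of Theorem~\ref{thmintro:main}.

\subsection{Recollections on quadrics}
Let $U \subset Q$ be the complement of the closed subscheme $x_1 = \cdots = x_n = z = 0$. It contains the base point.

\begin{thm}
\label{thm:inputs}
Let $k$ be a field.
\begin{enumerate}
\item The scheme $U$ is $\aone$-contractible, and $Q$ is $\aone$-weakly equivalent to $S^n \wedge \mathbf{G}_m^{\wedge n}$.
\item The space $\Laone(S^n \wedge \mathbf{G}_m^{\wedge n})$ is $(n-1)$-connected, and its $n$-th homotopy sheaf is $\KMW_n$.
\item For $X = \Spec R$ smooth over $k$, the natural map identifies $[X,Q]_{\aone}$ with the quotient of $Q(R)$ by the equivalence relation generated by naive homotopies.
\end{enumerate}
\end{thm}

Point (1) is \cite[Theorems 3.1.1 and 2.2.5]{ADF}. Point (2) is \cite[Theorems 6.38 and 6.40]{Morel}, combined with base change from the prime field \cite[Appendix A]{Hoyois}. Point (3) is due to Asok--Hoyois--Wendt \cite{AHW2,AHW3} in characteristic not $2$, and is \cite[Theorem 2]{Asok} in general.

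We use two further standard facts. The first is the functorial identification $\CH^n(X) = H^n_{\mathrm{Nis}}(X,\KMW_n)$ \cite{AFEuler}, which we take as the definition in characteristic $2$. The second is obstruction theory, in the following form (see \cite[Appendix B]{Morel}).
\begin{itemize}
\item[(P)] If $X$ is smooth of dimension $\leq d$, then a map of pointed simply connected spaces that is an isomorphism on homotopy sheaves in degrees $\leq d$ induces a bijection on $[X,-]_s$.
\end{itemize}

\subsection{The group law and the Hurewicz homomorphism}
Put $\Y = \Laone(Q/U)$. By Theorem~\ref{thm:inputs} we have $[X,Q]_{\aone} = [X,\Y]_s$, and $\Y$ is $(n-1)$-connected.

\begin{thm}
\label{thm:group}
On smooth $k$-schemes $X$ of dimension $d \leq 2n-2$, the functor $[X,Q]_{\aone}$ takes values in abelian groups. There is a natural homomorphism $[X,Q]_{\aone} \to \CH^n(X)$, which is bijective if $d \leq n$.
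\end{thm}

\begin{proof}
Let $\mathscr Z$ be any pointed $(n-1)$-connected space. By the classical Freudenthal theorem, applied to stalks, the map $\mathscr Z \to \Omega^2\Sigma^2 \mathscr Z$ is an isomorphism on homotopy sheaves in degrees $\leq 2n-2$. By (P),
\[
[X,\mathscr Z]_s = [X,\Omega^2\Sigma^2\mathscr Z]_s .
\]
The right side is an abelian group, naturally in $X$ and $\mathscr Z$. Taking $\mathscr Z = \Y$ gives the first assertion.

The Postnikov truncation $\Y \to K := K(\KMW_n,n)$ induces a homomorphism $[X,\Y]_s \to [X,K]_s$, which is bijective for $d \leq n$ by (P). The addition $K \times K \to K$ also induces a homomorphism. By the Eckmann--Hilton argument, our group law on $[X,K]_s = \CH^n(X)$ is therefore the usual one.
\end{proof}

\begin{rem}
This is the group law of \cite{AF}, which is induced from $\Omega^2\Laone\Sigma^2\Y$. Indeed, the map to that space from $\Omega^2\Sigma^2\Y$ is a loop map compatible with the maps from $\Y$.
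\end{rem}

\section{Naive homotopies and elementary orbits}
\label{s:naive}
Section~\ref{ss:ideals} relates points of $Q$ to ideals and computes sums in $[X,Q]_{\aone}$. Section~\ref{ss:orbits} replaces naive homotopies by elementary transformations; its result is Theorem~\ref{thm:orbits}.

\subsection{Oriented ideals and their sums}
\label{ss:ideals}
An {\em oriented ideal} of a ring $A$ is an ideal $I$ together with a surjection $\omega: (A/I)^n \to I/I^2$. We impose no condition on the height. A {\em lift} of $\omega$ is a row $a \in A^n$, with entries in $I$, that induces $\omega$. If $I = I_1I_2$ with $I_1$ and $I_2$ comaximal, then $\omega$ induces orientations $\omega_i$ of $I_i$, and we call $(I,\omega)$ the {\em disjoint union} of the $(I_i,\omega_i)$.

Suppose $a \cdot b = fu$ with $f$ and $u$ comaximal. Then $f \in \langle a,f^2 \rangle$, so $a$ orients the ideal $\langle a,f \rangle$. We denote this oriented ideal by $(a;f)$. It depends only on $f$ and on $a$ modulo $f^2$. The ideal $\langle a \rangle$, oriented by $a$, is the disjoint union of $(a;f)$ and $(a;u)$. The {\em oriented ideal of a point} $(a,b,z) \in Q(A)$ is $(a;z)$.

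\begin{lem}[Mohan Kumar, Fasel]
\label{lem:dictionary}
Let $(I,\omega)$ be an oriented ideal of $A$. Every lift $a$ of $\omega$ extends to a point $(a,b,z) \in Q(A)$ with oriented ideal $(I,\omega)$. Any two points with this oriented ideal are joined by a chain of naive homotopies, each of which has ideal $I[T]$.
\end{lem}

\begin{proof}
The ideal $I/\langle a \rangle$ of $A/\langle a \rangle$ equals its square, so it is generated by a unique idempotent. Any lift $z$ of this idempotent satisfies $I = \langle a,z \rangle$ and $z(1-z) \in \langle a \rangle$. This proves the first assertion.

Given two points $(a,b,z)$ and $(a',b',z')$, apply the same construction to $I[T]$ and the row $a(T) = (1-T)a+Ta'$. We obtain an element $z(T)$. By uniqueness of the idempotent, $z - z(0) = c \cdot a$ and $z'-z(1) = c' \cdot a'$ for some $c,c' \in A^n$. After adding $((1-T)c+Tc') \cdot a(T)$ to $z(T)$, we have $z(0) = z$ and $z(1) = z'$. The ends of the resulting homotopy differ from the given points only in the middle row. Two points with the same $a$ and $z$ are joined by a straight line in $Q$.
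\end{proof}

\begin{prop}
\label{prop:additive}
Let $X = \Spec R$ be smooth of dimension $\leq 2n-2$, and let $v,v_1,v_2 \in Q(R)$. If the oriented ideal of $v$ is the disjoint union of those of $v_1$ and $v_2$, then $[v] = [v_1]+[v_2]$ in $[X,Q]_{\aone}$.
\end{prop}

\begin{proof}
Let $I_i$ be the ideal of $v_i$ and put $Z = V(I_1I_2)$. Choose $f \in I_2$ with $1-f \in I_1$, and put $X_1 = D(f)$ and $X_2 = D(1-f)$. These open sets cover $X$, and their intersection misses $Z$. Hence, as pointed sheaves,
\[
C := X/(X \setminus Z) = C_1 \vee C_2, \qquad \text{where } C_i = X_i/(X_i \setminus Z).
\]
The maps $v,v_1,v_2$ send $X \setminus Z$ into $U$, so they induce pointed maps $C \to Q/U \to \Y$. It suffices to prove $[v] = [v_1]+[v_2]$ in the group of pointed homotopy classes $C \to \Omega^2\Sigma^2\Y$, and this can be checked on $C_1$ and $C_2$ separately. On $C_1$ the map $v_2$ is constant. The points $v$ and $v_1$ have the same oriented ideal over $X_1$, so Lemma~\ref{lem:dictionary} joins them by homotopies that send $(X_1 \setminus Z) \times \aone$ into $U$. As $\Y$ is $\aone$-local, they define the same pointed homotopy class $C_1 \to \Y$. The argument on $C_2$ is symmetric.
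\end{proof}

\subsection{Homotopic points lie in the same elementary orbit}
\label{ss:orbits}

\subsubsection*{Elementary transformations}
The root system $B_n$ consists of the long roots $\pm\epsilon_i \pm \epsilon_j$ ($i \neq j$) and the short roots $\pm\epsilon_i$. For $\lambda \in A$, define affine transformations of $A^{2n+1}$ preserving $Q(A)$ as follows; coordinates that are not listed are fixed.
\[
\begin{array}{lll}
\xi_{\epsilon_i-\epsilon_j}(\lambda): & a_i \mapsto a_i + \lambda a_j, & b_j \mapsto b_j - \lambda b_i;\\
\xi_{\epsilon_i+\epsilon_j}(\lambda): & a_i \mapsto a_i + \lambda b_j, & a_j \mapsto a_j - \lambda b_i \quad (i<j);\\
\xi_{\epsilon_i}(\lambda): & a_i \mapsto a_i + \lambda(1-2z) - \lambda^2 b_i, & z \mapsto z + \lambda b_i.
\end{array}
\]
Exchanging $a$ and $b$ in the last two lines defines $\xi_{-\epsilon_i-\epsilon_j}(\lambda)$ and $\xi_{-\epsilon_i}(\lambda)$. Let $\EO(A)$ be the group generated by all the $\xi_\alpha(\lambda)$. We write $v \sim v'$ for points of $Q(A)$ in the same orbit, and call $v$ {\em trivial} if $v \sim o := (0,0,0)$.

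When $2$ is invertible, the $\xi_\alpha$ are the usual root subgroups for the quadratic form $a \cdot b + (z-\frac12)^2$. They therefore satisfy the following Chevalley relations \cite[\S 3]{Steinberg}. These are polynomial identities with integer coefficients, so they hold over every ring.
\begin{enumerate}
\item[(R1)] Each $\xi_\alpha$ is additive. For $\alpha \neq \pm\beta$, the commutator $[\xi_\alpha(\lambda),\xi_\beta(\mu)]$ is a product of elements $\xi_{i\alpha+j\beta}(c_{ij}\lambda^i\mu^j)$ with $i,j \geq 1$ and constants $c_{ij} \in \Z$.
\item[(R2)] If $\beta$ is long, $\gamma$ is short and $\beta+\gamma$ is a root, then $[\xi_\beta(\lambda),\xi_\gamma(\mu)] = \xi_{\beta+\gamma}(\pm\lambda\mu)\,\xi_{\beta+2\gamma}(\pm\lambda\mu^2)$.
\item[(R3)] A subgroup containing $\xi_{\alpha}(A)$, $\xi_{-\alpha}(A)$ and $\xi_\beta(A)$ contains $\xi_{\beta'}(A)$, where $\beta'$ is the image of $\beta$ under the reflection in $\alpha$.
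\end{enumerate}

\begin{lem}
\label{lem:semilocal}
If $v = (a,b,z) \in Q(A)$ and $a_1$ lies in only finitely many maximal ideals, then $v$ is trivial.
\end{lem}

\begin{proof}
We have $(1-2z)^2 \equiv 1$ modulo $\langle a \rangle$. After applying $\xi_{-\epsilon_2}(-b_2(1-2z))$, we may thus assume $b_2 \in \langle a \rangle$. Choose $\lambda$ congruent to $1$ at the maximal ideals containing $\langle a \rangle$, and to $0$ at the other maximal ideals containing $a_1$. Applying $\xi_{\epsilon_2}(\lambda)$ makes $a$ unimodular, say $a \cdot c = 1$. The $\xi_{-\epsilon_i}$ now bring $z$ to $0$. Then $a \cdot b = 0$, so $b_i = \sum_j (b_ic_j-b_jc_i)a_j$, and the $\xi_{-\epsilon_i-\epsilon_j}$ bring $b$ to $0$. Finally, the $\xi_{\epsilon_i}$ bring $(a,0,0)$ to $o$.
\end{proof}

\subsubsection*{Clearing denominators and patching}

\begin{lem}
\label{lem:approx}
Let $A$ be a domain, $0 \neq f \in A$, and $g = \prod_i \xi_{\alpha_i}(\lambda_i)$ with $\lambda_i \in A_f$. There is an integer $N$ such that $g'g^{-1} \in \EO(A)$ whenever $g' = \prod_i \xi_{\alpha_i}(\lambda_i')$ with $\lambda_i'-\lambda_i \in f^NA$.
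\end{lem}

\begin{proof}
Let $G_N$ be the group generated by all $\xi_\alpha(f^NA)$. We claim that, given $h \in \EO(A_f)$ and $M \geq 0$, we have $hG_Nh^{-1} \subset G_M$ for large $N$. We may assume $h = \xi_\delta(\lambda)$. For large $N$, (R1) gives $h\,\xi_\alpha(f^NA)h^{-1} \subset G_M$ for all $\alpha \neq -\delta$. Since $n \geq 2$, the root $-\delta$ has the form $\beta+\gamma$ or $\beta+2\gamma$ as in (R2). Taking $\mu = f^N$ there, we see that $\xi_{-\delta}(f^{3N}A)$ lies in the group generated by the $\xi_\alpha(f^NA)$ with $\alpha \neq -\delta$. Hence $hG_{3N}h^{-1} \subset G_M$, proving the claim.

If $g_i$ is the product of the first $i$ factors of $g$, then $g'g^{-1} = \prod_i g_{i-1}\,\xi_{\alpha_i}(\lambda_i'-\lambda_i)\,g_{i-1}^{-1}$. Apply the claim with $M=0$.
\end{proof}

\begin{lem}
\label{lem:patching}
Let $A$ be a domain and $v \in Q(A[T])$. If $v$ is trivial over $A_\m[T]$ for every maximal ideal $\m$, then $v \sim v(0)$ over $A[T]$.
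\end{lem}

\begin{proof}
Let $J$ be the set of $r \in A$ such that $v(T+rY) \sim v(T)$ over $A[T,Y]$. The substitutions $Y \mapsto r'Y$ and $T \mapsto T+r'Y$ show that $J$ is an ideal. Given $\m$, write $v = g(T)\,o$ with $g \in \EO(A_f[T])$ and $f \notin \m$. By Lemma~\ref{lem:approx}, $g(T+f^NY)g(T)^{-1} \in \EO(A[T,Y])$ for large $N$, so $f^N \in J$. Thus $1 \in J$. Now set $T=0$.
\end{proof}

\subsubsection*{Smooth algebras}
We recall Lindel's lemma (\cite{Lindel}; see also \cite[7.1.1]{Mandal}). {\em Let $A$ be a regular local ring of positive dimension, essentially of finite type over a perfect field. There are a subring $B \subset A$, which is the localization at a prime ideal of a polynomial ring over a field, and a nonzero $h \in B$ lying in the maximal ideal of $A$, such that $A = B+hA$ and $B \cap hA = hB$.} By iteration, these equalities give
\begin{equation}
\label{eqn:lindel}
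A_h = B_h + h^NA \quad \text{for all } N, \qquad A \cap B_h = B.
\end{equation}

\begin{thm}
\label{thm:orbits}
If $R$ is a domain, smooth over a field $k$, and $v \in Q(R[T])$, then $v(1) \sim v(0)$ over $R$.
\end{thm}

\begin{proof}
{\bf Step 1.} {\em Every point $(a,b,z)$ over a polynomial ring $P = F[T_1,\ldots,T_r]$, with $F$ a field, is trivial.} We induct on $r$; the case $r=0$ is Lemma~\ref{lem:semilocal}. If $a = 0$, then $1-2z \neq 0$ and some $\xi_{\epsilon_1}(\lambda)$ makes $a$ nonzero, because $P$ is an infinite domain. Using some $\xi_{\epsilon_1-\epsilon_j}(1)$, we may then assume $a_1 \neq 0$. After a change of variables, $a_1$ is a scalar multiple of a monic polynomial in $T_r$. For each local ring $B$ of $F[T_1,\ldots,T_{r-1}]$, the ring $B[T_r]/\langle a_1 \rangle$ is finite over $B$, so it has finitely many maximal ideals. By Lemmas~\ref{lem:semilocal} and \ref{lem:patching}, our point is equivalent to its value at $T_r=0$.
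\smallskip

\noindent{\bf Step 2.} {\em If $B = P_\p$, then every $w \in Q(B[T])$ is trivial.} By Lemma~\ref{lem:semilocal} over $B$, we may assume $w(0) = o$. Then $w(fT) \in Q(P[T])$ for some $f \in P \setminus \p$. Apply Step 1 and substitute $T/f$ for $T$.
\smallskip

\noindent{\bf Step 3.} {\em If $A$ is regular local and essentially of finite type over a prime field, then every $w \in Q(A[T])$ is trivial.} We induct on $\dim A$, the case of a field being Step 1. Again we may assume $w(0) = o$. Take $B$ and $h$ from Lindel's lemma. The local rings of $A_h$ have smaller dimension, so Lemma~\ref{lem:patching} gives $w = g\,o$ with $g \in \EO(A_h[T])$. By \eqref{eqn:lindel} and Lemma~\ref{lem:approx}, there is $g' \in \EO(B_h[T])$ with $g'g^{-1} \in \EO(A[T])$. The point $g'g^{-1}w = g'o$ has its coordinates in $A[T] \cap B_h[T] = B[T]$, so it is trivial by Step 2.
\smallskip

\noindent{\bf Step 4.} The algebra $R$ and the point $v$ descend to a smooth domain over a finitely generated subfield of $k$. Step 3 applies to the local rings of that domain, so $v \sim v(0)$ by Lemma~\ref{lem:patching}. Set $T=1$.
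\end{proof}

\section{Euler class groups and the comparison theorem}
\label{s:euler}
In Section~\ref{ss:segre} we construct the Segre class homomorphism and prove that it is onto. In Section~\ref{ss:inverse} we prove that it is injective.

\subsection{The Segre class homomorphism}
\label{ss:segre}

\subsubsection*{Euler class groups}
We use the presentation of the groups of \cite{BS02} given in \cite[\S 3.1]{AF}.

\begin{defn}
For $X = \Spec R$, the abelian group $\E^n(X) = \E^n(R)$ has a generator $[I,\omega]$ for each oriented ideal of height $n$, and the following relations:
\begin{enumerate}
\item $[I,\omega] = 0$ if some lift of $\omega$ generates $I$;
\item $[I,\omega \circ \sigma] = [I,\omega]$ for $\sigma$ in the elementary group $E_n(R/I)$;
\item the class of a disjoint union is the sum of the classes of its two parts.
\end{enumerate}
\end{defn}

By Krull's theorem, an oriented ideal of height $\geq n$ has height $n$ or is the unit ideal. We give the unit ideal the class $0$. Write $[a;f]$ for the class of $(a;f)$. If $a \cdot b = fu$ with $f$ and $u$ comaximal, and if $\langle a,f \rangle$ and $\langle a,u \rangle$ have height $\geq n$, then relations (1) and (3) give
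\begin{equation}
\label{eqn:residual}
[a;f] + [a;u] = 0.
\end{equation}

\subsubsection*{General position}
Call a finite family of elements of $R$ {\em general} on an open set $W \subset X$ if, for every $j$, each prime in $W$ containing $j$ members of the family has height $\geq j$. A general family of $m$ elements remains general when we adjoin an element outside its {\em critical primes}, by which we mean the primes in $W$ that are minimal over some subfamily (possibly empty). There are finitely many critical primes, and they have height $\leq m$.

\begin{lem}
\label{lem:moving}
Let $X = \Spec R$.
\begin{enumerate}
\item Let $a \in R^n$, let $J$ be an ideal, and let $Y \subset X$ be closed of dimension $<n$. Some row congruent to $a$ modulo $J$ is general on $W = X \setminus V(J)$ and has no zero on $Y \cap W$.
\item Assume $R/\p$ is infinite for all primes $\p$ of height $<n$. Let $x,x',t,t' \in R$, and take two families of fewer than $n$ elements, general on $D(t)$ and $D(t')$ respectively. For some $\nu \in R$, they remain so when we adjoin $x+t^2\nu$ to the first and $x'+t'^2\nu$ to the second.
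\end{enumerate}
\end{lem}

\begin{proof}
We use the following form of prime avoidance. If $\p_1,\ldots,\p_r$ are distinct primes not containing $J$, and $F_i$ is a finite proper subset of $R/\p_i$, then some element of $J$ has its residue outside $F_i$ for every $i$. To see this, let $\p_r$ be minimal among the $\p_i$, and take by induction an element that works for $i<r$. The image of $J\p_1\cdots\p_{r-1}$ in the domain $R/\p_r$ is a nonzero ideal, so it is infinite or is the whole ring. Adding a suitable element of this product therefore deals with $\p_r$.

For (1), correct the entries of $a$ one after another by elements of $J$. Choose each entry outside the critical primes of the preceding entries, and outside the generic points of their common zero set in $Y \cap W$. This excludes one residue at each of finitely many primes. For (2), take $J=R$. We must exclude at most two residues of $\nu$ at each of finitely many primes of height $<n$.
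\end{proof}

\begin{cor}
\label{cor:single}
If $\dim R \leq 2n-1$, then every element of $\E^n(R)$ equals $[a;z]$ for some $(a,b,z) \in Q(R)$ with $a$ general on $X$.
\end{cor}

\begin{proof}
Let $(I,\omega)$ have height $\geq n$, and let $Y$ be closed of dimension $<n$. Apply Lemma~\ref{lem:moving}(1) with $J = I^2$ to a lift of $\omega$, and extend the resulting lift to a point $(a,b,z)$ by Lemma~\ref{lem:dictionary}. As $I$ has height $\geq n$, the row $a$ is general on all of $X$. So the corollary holds for $[I,\omega] = [a;z]$.

By \eqref{eqn:residual}, $-[I,\omega]$ is represented by $(a;1-z)$, whose support $V(a) \setminus V(I)$ misses $Y$. Repeating the construction, we also represent $[I,\omega]$ by an oriented ideal whose support misses $Y$. All these supports have dimension at most $\dim R - n < n$. Hence the terms of any sum $\sum \pm[I_j,\omega_j]$ can be represented with pairwise disjoint supports, and relation (3) collects them into a single term.
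\end{proof}

\subsubsection*{Construction and surjectivity}
Let $X = \Spec R$ be smooth over $k$ of dimension $\leq 2n-2$. The {\em Segre class} $s(I,\omega) \in [X,Q]_{\aone}$ is the class of any point of $Q(R)$ with oriented ideal $(I,\omega)$. It is well defined by Lemma~\ref{lem:dictionary}.

\begin{prop}
\label{prop:segre}
The Segre class defines a surjective homomorphism $s: \E^n(X) \to [X,Q]_{\aone}$. It is compatible with pullback: if $\varphi: X' \to X$ is a morphism of such schemes, and $(I,\omega)$ pulls back to an oriented ideal $(I',\omega')$ of height $\geq n$ (for example, if $\varphi$ is flat), then $s[I',\omega'] = \varphi^*s[I,\omega]$.
\end{prop}

\begin{proof}
A point with unit ideal factors through $U$, so its class is $0$. In relation (1), the Segre class is represented by a point $(a,0,0)$. A straight line joins it to $((1,0,\ldots,0),0,0)$, which has unit ideal. Relation (2) follows from the homotopies $\xi_{\epsilon_i-\epsilon_j}(\lambda T)v$, and relation (3) is Proposition~\ref{prop:additive}. If $v$ has oriented ideal $(I,\omega)$, then $v \circ \varphi$ has oriented ideal $(I',\omega')$, which proves the last assertion.

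By Theorem~\ref{thm:inputs}(3), any class in $[X,Q]_{\aone}$ is represented by a point $(a,b,z)$. Put $t = 1-z$, and use Lemma~\ref{lem:moving}(1) to choose $\nu \in R^n$ with $a+t^2\nu$ general on $D(t)$. As in \cite[Lemma 2.1.5]{AF}, consider
\[
\big(a + Tt^2\nu,\; (1-T\,\nu \cdot b)\,b,\; z + Tt\,\nu \cdot b\big).
\]
If $z(T)$ denotes the last coordinate, then $(a+Tt^2\nu) \cdot b = t\,z(T)$ and $1-z(T) = t(1-T\,\nu \cdot b)$, so this is a naive homotopy. Since $z(1) \equiv 1$ modulo $t$, the ideal at $T=1$ is supported in $D(t)$, and so has height $\geq n$. Thus $s$ is surjective.
\end{proof}

\subsection{The Euler class of an elementary orbit}
\label{ss:inverse}

\subsubsection*{The main lemma}

\begin{lem}
\label{lem:key}
Let $a,a',b \in R^n$ satisfy $a \cdot b = a' \cdot b = fu$, with $f$ and $u$ comaximal. If $\langle a,f \rangle$ and $\langle a',f \rangle$ have height $\geq n$, then $[a;f] = [a';f]$ in $\E^n(R)$.
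\end{lem}

\begin{proof}
Choose $\mu \in R^n$ with $a+f^2\mu$ general on $D(f)$. Replace $a$, $a'$ and $u$ by $a+f^2\mu$, $a'+f^2\mu$ and $u+f\,\mu \cdot b$. This preserves the hypotheses and both oriented ideals. Now $\langle a,u \rangle$ has height $\geq n$, because $V(u) \subset D(f)$.

Choose $\tau \in R$ with $\tau \equiv 1$ modulo $f^2$ and $\tau \equiv 0$ modulo $u^2$, and put $a'' = a + \tau(a'-a)$. Then $a'' \cdot b = fu$, and we have $(a'';f) = (a';f)$ and $(a'';u) = (a;u)$. Applying \eqref{eqn:residual} to $a''$ and to $a$ gives $[a';f] = -[a;u] = [a;f]$.
\end{proof}

\subsubsection*{The Euler class of a point}
Until Theorem~\ref{thm:injective}, let $R$ be a domain of finite type over $k$ and of dimension $\geq n$. A prime $\p$ of height $<n$ is then not maximal, so $R/\p$ is infinite and Lemma~\ref{lem:moving}(2) applies.

\begin{defn}
\label{defn:theta}
A pair $(a,t) \in R^n \times R$ is {\em admissible} if $a$ is general on $D(t)$ and
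\begin{equation}
\label{eqn:admissible}
a \cdot b = ft \quad \text{for some $b \in R^n$ and some $f \equiv 1 \bmod t$}.
\end{equation}
In that case $t$ is a unit modulo $I = \langle a,f \rangle$, and $I$ is the kernel of $R \to (R/\langle a \rangle)_t$. So $I$ depends only on $(a,t)$ and has height $\geq n$. We let $\theta(a,t) \in \E^n(R)$ be the class of $I$ with the orientation $(t^{-1}a_1,a_2,\ldots,a_n)$.
\end{defn}

Diagonal matrices of determinant $1$ are elementary, so it does not matter which entry is divided by $t$. Condition \eqref{eqn:admissible} persists when $a$ is replaced by $a+t^2\nu$: keep $b$, and replace $f$ by $f+t\,\nu \cdot b$.

\begin{lem}
\label{lem:independent}
If $(a,t)$ and $(a',t)$ are admissible and $a \equiv a'$ modulo $t^2$, then $\theta(a,t) = \theta(a',t)$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:moving}(2), we can replace the first entries of $a$ and $a'$ by a common element, congruent to both modulo $t^2$, so that both pairs stay admissible. We then do the same with the second entries, and so on. It therefore suffices to treat rows that differ in one entry. To fix notation, let it be the first: $a'_1 = a_1+\nu t^2$ with $\nu \in R$.

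We apply Lemma~\ref{lem:key} with $a_2$ in the role of $f$. Take $b$ and $f$ as in \eqref{eqn:admissible}, and choose $p,q \in R$ with $pt+qf = 1-b_2$. Put $\tilde f = f+pa_2$ and $\tilde t = t+qa_2$, and for $\lambda \in R$ put
\[
c(\lambda) = (a_1+\lambda \tilde t,\; \tilde f+\lambda b_1,\; a_3,\ldots,a_n).
\]
Then
\begin{equation}
\label{eqn:swap}
c(\lambda) \cdot (-b_1,\tilde t,-b_3,\ldots,-b_n) \;=\; \tilde f\,\tilde t - \sum_{i \neq 2} a_ib_i \;=\; a_2\,(1+pq\,a_2).
\end{equation}
The right side is independent of $\lambda$, and its two factors are comaximal.

Let $c = c(\nu t)$. The ideal $\langle c,a_2 \rangle$ equals $\langle a',f+\nu tb_1 \rangle$, which is the ideal $I'$ attached to $(a',t)$. In $I'/I'^2$, equation \eqref{eqn:swap} and the definition of $c$ give
\[
c_2 = t^{-1}a_2 + \sum_{i \neq 2} t^{-1}b_i\,c_i, \qquad c_1 = a_1' + \nu tq\,a_2 .
\]
So elementary operations carry the orientation $c$ to $(a_1',t^{-1}a_2,a_3,\ldots,a_n)$. This shows $[c(\nu t);a_2] = \theta(a',t)$. The same computation with $\nu = 0$ shows $[c(0);a_2] = \theta(a,t)$. These two classes are equal by \eqref{eqn:swap} and Lemma~\ref{lem:key}.
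\end{proof}

Now let $v = (a,b,z) \in Q(R)$ and put $t = 1-z$, so that \eqref{eqn:admissible} holds with $f=z$. Choose $\nu \in R^n$ with $a+t^2\nu$ general on $D(t)$, and define
\[
e(v) = \theta(a+t^2\nu,\,t) \in \E^n(R).
\]
By Lemma~\ref{lem:independent}, $e(v)$ depends only on $a$ and $t$. If $a$ is general on $X$, we may take $\nu = 0$. Since $t \equiv 1$ modulo $\langle a,z \rangle$, we then get $e(v) = [a;z]$. At the base point $t=0$, so $e(\ast) = 0$.

\begin{prop}
\label{prop:invariant}
The function $e: Q(R) \to \E^n(R)$ is constant on $\EO(R)$-orbits.
\end{prop}

\begin{proof}
The reflection in $\epsilon_i+\epsilon_j$ carries $-\epsilon_j$ to $\epsilon_i$, and the reflection in $\epsilon_j$ carries $\epsilon_i+\epsilon_j$ to $\epsilon_i-\epsilon_j$. By (R3), $\EO(R)$ is thus generated by the $\xi_\alpha$ with $\alpha$ of the form $\pm(\epsilon_i+\epsilon_j)$ or $-\epsilon_i$. Let $v = (a,b,z)$, $t = 1-z$ and $v' = \xi_\alpha(\lambda)v$.
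\smallskip

\noindent{\bf Case 1:} $\alpha = -\epsilon_i-\epsilon_j$. Neither $a$ nor $t$ changes, so $e(v') = e(v)$.
\smallskip

\noindent{\bf Case 2:} $\alpha = -\epsilon_i$. The row $a$ is unchanged, and $t$ becomes $t' = t-\lambda a_i$. If $a_i = 0$ there is nothing to prove. Otherwise the single element $a_i$ is general on $X$, as $R$ is a domain. Put $\nu_i = 0$, and choose the other entries of $\nu$ one at a time by Lemma~\ref{lem:moving}(2), so that $c = a+t^2\nu$ is general on $D(t)$ and $c' = a+t'^2\nu$ is general on $D(t')$. Then $c'$ is obtained from $c$ by adding multiples of $c_i = a_i$ to the other entries, and $t' \equiv t$ modulo $c_i$. So $(c,t)$ and $(c',t')$ define the same ideal, with orientations that differ by elementary operations. Hence $e(v) = \theta(c,t) = \theta(c',t') = e(v')$.
\smallskip

\noindent{\bf Case 3:} $\alpha = \epsilon_i+\epsilon_j$. Here $v' = (a',b,z)$. By Lemma~\ref{lem:moving}(2), choose $\nu$ so that both $c = a+t^2\nu$ and $c' = a'+t^2\nu$ are general on $D(t)$. With $f = z+t\,\nu \cdot b$ and $r = 1-\nu \cdot b$, we have $c \cdot b = c' \cdot b = ft$ and $rt = 1-f$. Therefore
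\[
(rc_1,c_2,\ldots,c_n) \cdot (b_1,rb_2,\ldots,rb_n) = f(1-f),
\]
and the same holds with $c'$ in place of $c$. Since $r$ is the inverse of $t$ modulo $f$, we have $\theta(c,t) = [(rc_1,c_2,\ldots,c_n);f]$, and likewise for $c'$. Lemma~\ref{lem:key} now gives $e(v) = e(v')$.
\end{proof}

\subsubsection*{Injectivity}

\begin{thm}
\label{thm:injective}
If $k$ is a field and $X = \Spec R$ is a smooth affine $k$-scheme of dimension $d \leq 2n-2$, then $s: \E^n(X) \to [X,Q]_{\aone}$ is an isomorphism.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:segre}, only injectivity remains. Both groups, and the map $s$, are direct sums over the connected components of $X$, so we may assume $R$ is a domain. If $d<n$, then $\E^n(X) = 0$. Assume $d \geq n$.

By Corollary~\ref{cor:single}, an element of the kernel has the form $[a;z]$, where $v = (a,b,z) \in Q(R)$ and $a$ is general on $X$. Since $[v] = s[a;z] = 0$, Theorem~\ref{thm:inputs}(3) joins $v$ to $\ast$ by a chain of naive homotopies. By Theorem~\ref{thm:orbits}, $v \sim \ast$. Proposition~\ref{prop:invariant} then gives $[a;z] = e(v) = e(\ast) = 0$.
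\end{proof}

Through $s$, the groups $\E^n$ acquire pullbacks along all morphisms of smooth affine schemes of dimension $\leq 2n-2$. By Proposition~\ref{prop:segre}, these agree with pullback of oriented ideals whenever the latter has height $\geq n$. Taking $n=d$ and composing $s$ with the Hurewicz isomorphism of Theorem~\ref{thm:group} gives the functorial isomorphism $\E^d(X) \isomto \CH^d(X)$. This completes the proof of Theorem~\ref{thmintro:main}.

\end{document}
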